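# Amplitude Equations and Chemical Spiral Waves at Arbitrary Twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spiral waves that the complex Ginzburg-Landau equation predicts for a reaction-diffusion system near a supercritical Hopf bifurcation. Existence proofs on the plane have so far required the Ginzburg-Landau parameters $\alpha$ and $\beta$ to be nearly equal. We prove that for every $\alpha\ne\beta$, on either side of the Benjamin-Feir boundary, the amplitude equation has infinitely many Archimedean spirals with any prescribed number of arms. Each continues to an exact rotating wave of the reaction-diffusion equation. The result applies along the supercritical Hopf curve of the Oregonator. The spirals constructed have large cores and wavenumbers near the edge of the band, and they are not expected to be stable.

## 1. Introduction

Rotating spirals are seen in the Belousov-Zhabotinsky reaction, on catalytic surfaces, in aggregating amoebae and in cardiac tissue. When the local kinetics is close to a supercritical Hopf bifurcation, the reaction-diffusion equation (RDE) of such a medium is commonly replaced by the complex Ginzburg-Landau equation (CGLE), which has two essential real parameters $\alpha$ and $\beta$ [Kuramoto, 1984].

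Ipsen, Hynne & Sørensen [1997] tested this replacement numerically for an Oregonator model at two points of operation, and found close agreement at finite distances from the bifurcation. Rigorous error estimates hold over finite intervals of the slow time [Schneider, 1998]. Neither result shows that the RDE possesses an exact spiral wave.

What is known about that question depends on the twist $q=(\beta-\alpha)/(1+\alpha\beta)$. For sufficiently small $|q|$, spirals of the CGLE on the plane were constructed by Greenberg [1980] and by Kopell & Howard [1981], who also treated target patterns. Aguareles, Baldomá & Seara [2023] proved the formula of Hagan [1982] for their wavenumber. Scheel [1998] carried such spirals over to reaction-diffusion systems, and Sandstede & Scheel [2023] proved that transverse spirals are robust whenever they exist. There are also bifurcation results on bounded discs [Dai, 2021; García-Azpeitia *et al.*, 2025], where the far field plays no role.

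We know of no existence proof on the plane outside the range of small twist. That range does not reach the chemical examples: the first point of Ipsen *et al.* has $q\approx1.5$, and the second has $1+\alpha\beta<0$.

In this paper we remove the restriction on the twist, for the CGLE and for the RDE. We also show that the selected wavenumber is far from unique. The spirals we find form a new family, distinct from the small-core spiral seen in simulations.

## 2. Review of Theory

Consider
$$\partial_t\mathbf c=\mathbf f(\mathbf c;\mu)+\mathbf D\nabla^2\mathbf c,\qquad \mathbf r\in\mathbb R^2,\tag{1}$$
with $\mathbf f$ real analytic and $\mathbf D$ diagonal and positive. Let $\mathbf J,\mathbf M,\mathbf N$ be the first three derivatives of $\mathbf f$ at a stationary state $\mathbf c_s(\mu)$. For $\mu=\mu_0+\epsilon^2$, let $\mathbf J$ have a simple eigenvalue $i\omega_0+\lambda_2\epsilon^2+O(\epsilon^4)$ with $\omega_0>0$ and $\operatorname{Re}\lambda_2>0$. Its right and left eigenvectors at $\mu_0$ are $\mathbf U$ and $\mathbf U^*$, with $\mathbf U^*\mathbf U=1$.

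In the variables $\tau=\epsilon^2t$, $\mathbf x=\epsilon\mathbf r$, the CGLE is
$$\partial_\tau W=\lambda_2W-g|W|^2W+d\nabla^2W.\tag{2}$$
With all tensors evaluated at $\mu_0$, its coefficients are $d=\mathbf U^*\mathbf D\mathbf U$ and
$$g=-\mathbf U^*\left[\mathbf M(\mathbf U,\mathbf F_{11})+\mathbf M(\bar{\mathbf U},\mathbf F_{20})+\tfrac12\mathbf N(\mathbf U,\mathbf U,\bar{\mathbf U})\right],\tag{3}$$
where $\mathbf J\mathbf F_{11}=-\mathbf M(\mathbf U,\bar{\mathbf U})$ and $(\mathbf J-2i\omega_0)\mathbf F_{20}=-\frac12\mathbf M(\mathbf U,\mathbf U)$. We use the following hypothesis.

**(H)** $\operatorname{Re}g>0$, $\operatorname{Re}d>0$, and $\det(\mathbf J(\mu_0)-\xi^2\mathbf D-ij\omega_0)\neq0$ for all real $\xi$ and integers $j$, except for $\xi=0$, $j=\pm1$.

Put $\alpha=\operatorname{Im}d/\operatorname{Re}d$, $\beta=\operatorname{Im}g/\operatorname{Re}g$ and $\gamma=\arctan\beta-\arctan\alpha$. For each $k>0$ the relations
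$$b^2=\ell^2|d/g|,\qquad i\Omega=\lambda_2-d\ell^2k^2-gb^2\tag{4}$$
determine $b,\ell>0$ and a real $\Omega$. The function $W=bA(\rho)e^{i(m\theta+\Omega\tau)}$, with $\rho=\ell|\mathbf x|$, solves (2) exactly when
$$A''+\frac{A'}{\rho}-\frac{m^2}{\rho^2}A+\left[k^2+e^{i\gamma}(1-|A|^2)\right]A=0.\tag{5}$$
Conjugating (5) reverses $\gamma$, so for $\alpha\neq\beta$ we may assume $0<\gamma<\pi$. Write
$$s=\sin\gamma,\qquad c=\cos\gamma,\qquad I=|A|^2,\qquad Z=A'/A.$$

An *$m$-armed spiral* is a pair $(k,A)$ in which $A$ is a bounded solution of (5) on $(0,\infty)$ with $(I,Z)\to(1,-ik)$ as $\rho\to\infty$. For $m=0$ this is a target pattern. In the usual units, where plane waves exist for $|Q|<1$, the asymptotic wavenumber satisfies $Q^2=k^2/(k^2+|1+i\alpha|/|1+i\beta|)$.

As in van Saarloos & Hohenberg [1992], we write (5) as a first-order system:
$$I'=2I\operatorname{Re}Z,\qquad Z'=-Z^2-k^2-e^{i\gamma}(1-I)-Z/\rho+m^2/\rho^2.\tag{6}$$
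At $\rho=\infty$ the point $(1,-ik)$ has characteristic polynomial $\lambda^3+(4k^2-2c)\lambda+4ks$. The roots have zero sum and negative product, so one is negative and two have positive real part. The stable eigenvector has a nonzero $I$-component. Hence the solutions that remain near $(1,-ik)$ beyond a large radius $\rho_2$ are parametrized by $(k,I(\rho_2))$, and they converge to that point.

The solutions bounded at the origin, taken modulo phase, also depend on two real parameters. In a cross-section of the flow in $(k,\rho,I,Z)$-space, the two families are surfaces in four dimensions, and spirals are their intersections. We call a spiral *isolated* if the intersection is isolated. Its *index* is the local intersection number, which up to sign does not depend on the cross-section. A transverse intersection has index $\pm1$.

## 3. Model description

Let $c_1,c_2,c_3$ be the concentrations of $\mathrm{HBrO_2}$, $\mathrm{Br^-}$ and $\mathrm{Ce^{4+}}$. The Oregonator rates are
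$$\begin{aligned}
f_1&=a_1c_2-a_2c_1c_2-2k_3c_1^2+a_4c_1,\\
f_2&=-a_1c_2-a_2c_1c_2+k_5fc_3,\\
f_3&=2a_4c_1-k_5c_3,
\end{aligned}$$
where the positive constants $a_i$ absorb the bromate and acid concentrations. Ipsen *et al.* use $(D_1,D_2,D_3)=(1.0,\,1.6,\,0.6)\times10^{-5}\,\mathrm{cm^2s^{-1}}$.

**Proposition.** *If $D_3\le\min(D_1,D_2)$, then (H) holds at every Hopf point of the positive stationary state at which $\operatorname{Re}g>0$.*

*Proof.* The diagonal entries of $\mathbf J$ are $-p_i$, where $p_1=2k_3c_1+a_1c_2/c_1$, $p_2=a_1+a_2c_1$ and $p_3=k_5$ are positive. The characteristic polynomial is
$$(\lambda+p_3)\left[(\lambda+p_1)(\lambda+p_2)-J_{12}J_{21}\right]-J_{12}J_{23}J_{31}=\lambda^3+C_2\lambda^2+C_1\lambda+C_0,$$
and
$$\Delta:=C_2C_1-C_0=(p_1+p_2)\left[(p_1+p_3)(p_2+p_3)-J_{12}J_{21}\right]+J_{12}J_{23}J_{31}.$$
At a Hopf point $\Delta=0$, $C_1=\omega_0^2$ and $C_0>0$, and the last bracket equals $\omega_0^2+p_3^2$.

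Diffusion replaces $p_i$ by $p_i+\xi^2D_i$, so $\Delta$ has a positive derivative in $\xi^2$. The coefficient $C_0$ becomes a cubic in $\xi^2$ with positive coefficients, the linear one being
$$D_3(p_1p_2-J_{12}J_{21})+p_3(D_1p_2+D_2p_1)\ge D_3\omega_0^2.$$
By the Routh-Hurwitz criterion, $\mathbf J-\xi^2\mathbf D$ is stable for $\xi\ne0$. At $\xi=0$ the third eigenvalue is $\lambda_3=-C_2<0$. Finally, the critical eigenvalue satisfies $\partial\lambda/\partial(\xi^2)=-d$ and $\Delta=-2|\lambda+\lambda_3|^2\operatorname{Re}\lambda$, so $\operatorname{Re}d>0$. ∎

## 4. Spiral wave solutions

**Theorem 1.** *Let $\alpha\ne\beta$ and let $m\ge0$ be an integer. The CGLE has a sequence of $m$-armed spirals with $k\to\infty$, that is, with $Q\to1$. Each is isolated and has nonzero index.*

**Theorem 2.** *Assume (H) and $\alpha\neq\beta$. Let $(k_*,A_*)$ be any isolated $m$-armed spiral of nonzero index. For every sufficiently small $\epsilon>0$, Eq. (1) has a solution depending only on $r$ and $m\theta+\omega t$, where $\omega=\omega_0+\epsilon^2\Omega_\epsilon$, such that*
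$$\mathbf c=\mathbf c_s+\epsilon\left[b_\epsilon A_\epsilon(\epsilon\ell_\epsilon r)e^{i(m\theta+\omega t)}\mathbf U+\text{c.c.}\right]+O(\epsilon^2)$$
*uniformly in the plane and for all times. As $r\to\infty$ it approaches a periodic wave train.*

*As $\epsilon\to0$, the numbers $(b_\epsilon,\ell_\epsilon,\Omega_\epsilon)$ tend to the values (4) at $k_*$, and $A_\epsilon\to A_*$ locally uniformly. The pair $(I,Z)$ converges uniformly outside a fixed disc.*

**Corollary.** *Consider the Oregonator with $D_3\le\min(D_1,D_2)$ at a nondegenerate supercritical Hopf point with $\alpha\neq\beta$. For any $m$ and $n$, and all sufficiently small $\epsilon$, it has at least $n$ exact $m$-armed spirals with distinct wavenumbers.*

The values reported by Ipsen *et al.* are $(\alpha,\beta)\approx(-0.27,0.88)$ and $(-0.37,3.10)$, so both of their points meet these conditions.

The mechanism behind Theorem 1 resembles a laser with a very weak mirror. In a large core the amplitude is small, and waves are amplified as they cross it. The front at the edge of the core reflects a tiny fraction of the outgoing wave. A spiral exists when the round trip restores both amplitude and phase. The reflection is too small to be found by a power series expansion, but we need only know that it does not vanish identically and that it depends analytically on the wavenumber.

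## 5. Mathematical details

In Secs. 5.2 and 5.3, constants depend only on $\gamma$ and $m$.

### 5.1 Flat fronts

Without its curvature terms, Eq. (5) is
$$A''+\left[k^2+e^{i\gamma}(1-I)\right]A=0.\tag{7}$$
Define
$$\Gamma=-\operatorname{Im}(\bar AA'),\qquad E=|A'|^2-\Gamma^2-k^2(1-I)-\tfrac c2(1-I)^2.$$
Differentiation gives
$$\Gamma'=sI(1-I),\qquad E'=2s(1-I)^2\Gamma.\tag{8}$$
Also $E\ge0$ wherever $I=1$, and $E=0$ on the plane wave $(I,Z)=(1,-ik)$. Two facts follow.

**(a)** A bounded solution of (7) with $\Gamma\ge\text{const}>0$ for large $\rho$ tends to the plane wave, because $I\equiv1$ on its limit set. If the bounds hold on the whole line, then $E$ vanishes at both ends and the solution is the plane wave. Taking limits of translates shows that the first assertion also holds for (5).

**(b)** If a solution of (7) connects $0$ to the plane wave and has $\Gamma>0$ throughout, then $E$ increases strictly to $0$. Hence $I<1$ everywhere.

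Since $k^2+e^{i\gamma}$ is not real, (7) has a nonzero solution $A_k$ decaying at $-\infty$, unique up to phase and translation. Let $\mathcal S$ be the set of $k>0$ for which $|A_k|\le1$ on the whole line.

**Lemma 1.** *$\mathcal S$ contains no interval.*

*Proof.* The set is closed in $(0,\infty)$ by continuous dependence. For $k\in\mathcal S$, the flux $\Gamma$ increases from $0$, and by (a) it tends to $k$. From $|A|\le1$ and $|A''|\le k^2+1$ we get $|A'|\le2\sqrt{k^2+1}$. Therefore
$$k=s\int I(1-I)\,d\rho\ge\frac{s}{2\sqrt{k^2+1}}\int_0^1x^2(1-x^2)\,dx,$$
so $\mathcal S$ is bounded away from $0$.

Suppose $k_*$ is the left end of a maximal nontrivial interval in $\mathcal S$. Choose $\rho_1$ at which $A_{k_*}$ is very close to the plane wave. For $k\in\mathcal S$ near $k_*$, the quantity $s\int_{\rho_1}^\infty I(1-I)=k-\Gamma(\rho_1)$ is small. As $I'$ and $I''$ are bounded, $(I,Z)$ stays near $(1,-ik)$ after $\rho_1$. It therefore lies on the local stable manifold.

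Lying on that manifold at $\rho_1$ is a pair of real-analytic equations in $k$. They hold on one side of $k_*$, hence on both. For all $k$ near $k_*$ we have $I<1$ up to $\rho_1$, by (b) and continuity. Thus $\Gamma>0$ everywhere, and (b) gives $k\in\mathcal S$. This contradicts the choice of $k_*$. ∎

### 5.2 Complex parameters and a normal form

Put $h=1/(k^2+c)$, $z=\rho/\sqrt h$ and $\kappa_\pm=(1\pm ihs)^{1/2}$. We treat $A_+=A$ and $A_-=\bar A$ as independent functions:
$$A_\pm''+\frac{A_\pm'}z+\Big(\kappa_\pm^2-\frac{m^2}{z^2}\Big)A_\pm=he^{\pm i\gamma}IA_\pm,\qquad I=A_+A_-.\tag{9}$$
The edge of the core is a point $z=L$ where $I=\frac12$. We allow both $h$ and $L$ to be complex. Set $R_\pm=e^{\pm2i\kappa_\pm L}$ and $R=\max|R_\pm|$. For small $h_0$ let
$$\mathcal D=\{(h,L):\ 0<|h|<h_0,\ |\arg h|<\pi/3,\ \operatorname{Re}L>0,\ R<|h|^9\}.$$

Write $|R_\pm|=e^{-2\eta_\pm|L|}$ and $\eta=\eta_++\eta_-$. In $\mathcal D$ both $\eta_\pm$ are positive, which forces $|\arg L|\le|h|$. It follows that
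$$\eta=s\operatorname{Re}h+O(|h|^2)\ge\tfrac13s|h|,\qquad e^{-\eta|L|}\le R,\qquad|hL|\ge8\log(1/|h|).\tag{10}$$
We solve (9) on three pieces:

- the *core*, from $0$ to $z_0=L/3$;
- the *segment*, from $z_0$ to $L$;
- the *ray* $z=L+x/(1-\frac34ch)$, $x\ge0$.

On the last two, $1/|z|=o(|h|)$ uniformly as $h_0\to0$.

Let $H_+=H^{(2)}_m(\kappa_+z)$ and $H_-=H^{(1)}_m(\kappa_-z)$ be the outgoing Hankel functions, and let $K_\pm$ be those of the other kind. Their asymptotic expansions give
$$\frac{H_\pm'}{H_\pm}=\mp i\kappa_\pm-\frac1{2z}+O(z^{-2}),\qquad\Lambda_\pm:=\frac{K_\pm'}{K_\pm}-\frac{H_\pm'}{H_\pm}=\pm2i\kappa_\pm+O(z^{-2}).$$
Define reflection variables $X_\pm$ by $A_\pm'/A_\pm=H_\pm'/H_\pm+\Lambda_\pm X_\pm/(1+X_\pm)$. Then (9) becomes
$$X_\pm'=\Lambda_\pm X_\pm+\frac{he^{\pm i\gamma}}{\Lambda_\pm}I(1+X_\pm)^2,\qquad\frac{I'}I=hs-\frac1z+O(h^2)+\sum_\pm\frac{\Lambda_\pm X_\pm}{1+X_\pm}.\tag{11}$$

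We construct a nearly invariant graph $X_\pm=S_\pm(I,z)$, holomorphic for bounded $I$ and for $z$ in a sector about the positive axis with $|z|>1/|h|$. Start from $S_\pm=0$. At each step, subtract from $S_\pm$ the defect in the first equation of (11), taken as right side minus left side, divided by $\Lambda_\pm$.

The initial defect is $O(hI)$. Each step gains a factor $h$ on a slightly smaller domain, because $I'/I=O(h)$ and because a $z$-derivative gains $1/|z|$ by Cauchy's estimate. After 49 steps the defect is $O(h^{50}I)$, and $S_\pm=\frac14he^{\pm i\gamma}I+O(h^2I)$.

Linearization about this graph adds, at order $h$, the diagonal terms $\mp\frac{3i}2he^{\pm i\gamma}I$ and the off-diagonal terms $\pm\frac i2he^{\pm i\gamma}I$. The substitution
$$X_\pm=S_\pm+Y_\pm-\tfrac18he^{\pm i\gamma}IY_\mp$$
removes the latter. We obtain
$$I'=I\left[hs(1-I)+\varphi\right],\qquad\varphi=-1/z+O(|h|^2+|Y|),\tag{12}$$
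$$Y_\pm'=B_\pm Y_\pm+I\cdot O\big(|h|^2|Y|+|h||Y|^2+|h|^{50}\big),\qquad B_\pm=\Lambda_\pm\mp\tfrac{3i}2he^{\pm i\gamma}I.\tag{13}$$
All terms are holomorphic in $(I,Y,z,h)$.

In the core, write a regular solution as $A_\pm=a_\pm\hat A_\pm$, and put $\zeta=a_+a_-$. Then
$$\hat A_\pm(z)=J_m(\kappa_\pm z)+h\zeta e^{\pm i\gamma}\int_0^zG_\pm(z,z')\,(\hat A_+\hat A_-\hat A_\pm)(z')\,z'dz',$$
where $G_\pm$ is the variation-of-constants kernel of Bessel's equation. Use the weights
$$e_\pm(z)=\min(1,|z|)^m(1+|z|)^{-1/2}e^{\eta_\pm|z|}.$$
The standard Bessel bounds give $|z'G_\pm(z,z')|e_\pm(z')\le Ce_\pm(z)$ for $|z'|\le|z|$. The same holds for $\partial_zG_\pm$ when $|z|\ge1$. Moreover $|h|\int_0^{z_0}e_+e_-|dz|\le Ce^{\eta|z_0|}$.

For small $\hat\zeta=\zeta e^{\eta|z_0|}$, contraction therefore gives $\hat A_\pm=J_m(\kappa_\pm z)+O(\hat\zeta e_\pm)$, with the same error in the derivative at $z_0$. At that point $2J_m=H_\pm+K_\pm$ and $|K_\pm/H_\pm|=O(|h|^3)$, so $|LI(z_0)|$ is comparable to $|\hat\zeta|$. We may thus use $I(z_0)$ as the parameter when $|LI(z_0)|$ is small. The core solutions then have the holomorphic boundary values
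$$Y_\pm(z_0)=e^{\mp i\pi(m+1/2)}e^{\pm2i\kappa_\pm z_0}(1+O(h))+O(|LI(z_0)|).\tag{14}$$

### 5.3 The matching function

**Lemma 2.** *Let $h_0$ be small and $(h,L)\in\mathcal D$. Eqs. (12)–(14) have a unique solution on the segment and the ray with $I(L)=\frac12$ and $|Y|<|h|^2$, where $Y$ may jump at $L$. The jumps $\mathcal M_\pm=Y_\pm(L-)-Y_\pm(L+)$ are holomorphic in $\mathcal D$, and*
$$|\mathcal M_\pm|\le1,\qquad\mathcal M_\pm=e^{\chi_\pm}R_\pm+O\big(|h|^{1/2}R+|h|^{49}\big),\tag{15}$$
*with $\chi_\pm$ bounded and continuous. For fixed real $h$, the function $\mathcal M_+$ has a limit as $L\to+\infty$. This limit is nonzero if $k\notin\mathcal S$.*

*Proof.* Fix a small $\delta>0$. Take functions $\varphi$ and $Y$, continuous on each piece, with $\sup|\varphi|<\delta|h|$ and $\sup|Y|<|h|^2$. With $\Phi(z)=\int_L^z(hs+\varphi)$, the differential equation in (12) has the solution
$$\frac1I=1+e^{-\Phi(z)}-\int_L^z\varphi(z')e^{\Phi(z')-\Phi(z)}dz'.$$
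One of $\pm\Phi$ lies in the sector $|\arg|\le2\pi/5$, so $|1+e^{-\Phi}|$ is comparable to $1+|e^{-\Phi}|$. The integral is at most $C\delta(1+|e^{-\Phi}|)$. Hence $I=(1+O(\delta))/(1+e^{-\Phi})$, and
$$|I|\le Ce^{-0.9\eta|L-z|}\ \text{ on the segment},\qquad|I-1|\le Ce^{-0.9\eta x}+C\delta\ \text{ on the ray}.\tag{16}$$
By (10) and $R<|h|^9$,
$$|LI(z_0)|\le C|L|e^{-0.6\eta|L|}\le C|h|^{-1}R^{1/2}\le C|h|^{1/2}R^{1/3}.\tag{17}$$
So (14) applies, and it gives $Y(z_0)=O(R^{1/3})=O(h^3)$.

On the segment $\int|hI||dz|\le C$, so the propagator of $Y_\pm'=B_\pm Y_\pm$ is $\exp[\pm2i\kappa_\pm(z-z')+O(1)]$. On the ray, the chosen direction gives
$$B_\pm\frac{dz}{dx}=\pm2i+\tfrac12hs+O\big(|h|^2+|h||I-1|\big).$$
By (16), the backward propagator there is bounded by $Ce^{-\eta|x-x'|/4}$.

Define a new $\varphi$ by the second formula in (12). Define a new $Y$ by solving (13) with the remainder evaluated at the old $Y$, forward from (14) on the segment and backward from infinity on the ray. The new functions are $o(h)$ and $O(h^3)$ respectively.

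In the variables $(\varphi/(\delta h),\,Y/h^2)$, this is a holomorphic map of the unit ball into the ball of radius $\frac14$. By Cauchy's estimate it is a contraction of the smaller ball. After the two pieces are parametrized by fixed intervals, the map is also holomorphic in $(h,L)$. So is its fixed point.

On the ray, (13) gives $\sup|Y|\le C|h|\sup|Y|+C|h|^{49}$, so $Y=O(h^{49})$. On the segment, the same argument with a weight gives
$$|Y(z)|\le C\big(e^{-2\eta_0|z|}+|h|^{49}\big),\qquad \eta_0=\min\eta_\pm .$$
The remainder in (13) therefore contributes $O(|h|R+|h|^{49})$ to $Y(L-)$. Propagating (14) to $L$ and using (17) proves (15).

Now fix a real $h$, move the origin to $L$, and let $L\to+\infty$. The coefficients converge, the segment becomes a half-line, and the contribution of (14) disappears. The limiting problem has a unique fixed point by the same estimates. The Arzelà-Ascoli theorem and dominated convergence show that our solutions tend to it.

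After rescaling, the limit solves (7) on each half-line. It decays at $-\infty$, and it has $\Gamma>0$ because $A_+'/A_+=-i+O(h)$. If its jump vanishes, then (a) and (b) give $k\in\mathcal S$. ∎

For real $(h,L)$, conjugation exchanges the two signs. Uniqueness then gives $I>0$, $\zeta>0$ and $\mathcal M_-=\overline{\mathcal M_+}$, and we can take $A_-=\bar A_+$. By (a), the solution on the ray tends to the plane wave. *Every real zero of $\mathcal M_+$ is therefore a spiral.*

In the cross-section $I=\frac12$, with coordinates $(h,L,Y_+)$, the two surfaces of Sec. 2 are locally the graphs of $Y_+(L-)$ and $Y_+(L+)$. Up to sign, the index of the spiral is thus the local degree of $\mathcal M_+$.

### 5.4 Proof of Theorem 1

*The real zeros are isolated.* We use a Phragmén-Lindelöf argument. Let $V$ be the union of the positive-dimensional irreducible components of the analytic set $\{\mathcal M_+=\mathcal M_-=0\}\subset\mathcal D$. By (15), $R<|h|^{48}$ on $V$. Hence $V$ has no limit point on the part of the boundary where $R=|h|^9$ and $h\ne0$.

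For $P>0$ consider $\Psi=\operatorname{Re}(Ph^{-3/2}-L^2)$. Since $|L|\ge1/|h|$ and $|\arg L|\le|h|$, we have $\Psi\to-\infty$ as $|L|\to\infty$, and hence also as $h\to0$. On $|\arg h|=\pi/3$ and on $|h|=h_0$ we have $\Psi\le Ph_0^{-3/2}$.

If $V$ contained a real point, then for large $P$ the value of $\Psi$ there would exceed this bound. So $\Psi$ would attain a maximum on $V$. By the maximum principle it would be constant on an irreducible component, which would then be compact. A compact analytic subset of $\mathbb C^2$ is finite, so this is impossible.

*The degree is large.* By Lemma 1 we can fix an arbitrarily small $h_2<h_0/2$ whose $k$ lies outside $\mathcal S$. Put $h_1(L)=40\log L/(sL)$. For large $L_1$ consider the real region
$$L_1\le L\le L_2,\qquad h_1(L)\le h\le h_2 .$$
There are only countably many zeros, so we may choose $L_1$ and $L_2\approx2L_1$ with none on the sides $L=L_1$ and $L=L_2$. We follow $\arg\mathcal M_+$ around the boundary.

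On $h=h_2$ the argument changes by $O(1)$, because $\mathcal M_+$ has a nonzero limit.

On $h=h_1(L)$ we have $R\sim L^{-40}\gg h^{49}$. By (15), $|\mathcal M_+|\ge L^{-41}$ there, and a continuous argument equals $2L+O(1)$.

On a side with $L$ fixed we count the zeros of the real part, as in Backlund's method for the zeta function [Titchmarsh, 1986, §9.4]. The truncated sector $h_1/2<|h|<h_0$, $|\arg h|<\pi/3$ lies in $\mathcal D$, because there $R\le e^{-0.48s|h|L}\le L^{-9.6}<|h|^9$. The function
$$y=\frac{h^{3/2}-(h_1/2)^{3/2}}{h_0^{3/2}-h^{3/2}}$$
maps a subdomain of this sector onto $\operatorname{Re}y>0$. It takes $[h_1,h_2]$ to an interval $[y_1,y_2]$ with $y_2/y_1\le CL^{3/2}$.

Split this interval at $\sqrt{y_1y_2}$, and consider the part that ends at $y_i$. Multiply $\mathcal M_+$ by a constant phase so that it is positive at $y_i$, and put
$$G(y)=\tfrac12\big[\mathcal M_+(y)+\overline{\mathcal M_+(\bar y)}\big].$$
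Then $G$ is holomorphic, $|G|\le1$ and $G(y_i)\ge L^{-41}$. Each zero $y'$ of $G$ in this part has a Blaschke factor whose modulus at $y_i$ is
$$\frac{|y_i-y'|}{y_i+y'}\le\exp\big(-2\sqrt{y_1/y_2}\big).$$
The product of these factors is at least $G(y_i)$, so there are $O(L^{3/4}\log L)$ such zeros. Between consecutive zeros, $\arg\mathcal M_+$ changes by at most $\pi$.

Adding the four sides, we find that the local degrees in the region sum to
$$\pm\frac{L_2-L_1}{\pi}+O\big(L_2^{3/4}\log L_2\big).$$
This is nonzero for large $L_1$. Hence there is an isolated spiral of nonzero index with $h<h_2$. Letting $h_2\to0$ proves the theorem. ∎

### 5.5 Proof of Theorem 2

Scheel [1998] reduces the RDE by a center manifold in the radius. We use a Lyapunov-Schmidt reduction, as Jaramillo [2021] does for nonlocal media, and replace transversality by a degree argument.

*Reduction.* Write $\mathbf c=\mathbf c_s+\sum_j\mathbf u_j(\mathbf r)e^{ij\omega t}$ with $\mathbf u_{-j}=\bar{\mathbf u}_j$, and use the algebra norm $\sum_j\sup|\mathbf u_j|$. Eq. (1) becomes
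$$\nabla^2\mathbf u_j+\mathbf T_j\mathbf u_j=-\mathbf D^{-1}\mathbf n_j,\qquad\mathbf T_j=\mathbf D^{-1}(\mathbf J-ij\omega),$$
where the $\mathbf n_j$ are the harmonics of the nonlinearity.

By (H), the spectra of the $\mathbf T_j$ avoid $[0,\infty)$, apart from a small eigenvalue $\nu$ of $\mathbf T_1$ and its conjugate for $\mathbf T_{-1}$. This eigenvalue is simple, since the null vectors $\mathbf U^*\mathbf D$ and $\mathbf U$ have product $d\ne0$. To leading order $\nu=[\epsilon^2\lambda_2-i(\omega-\omega_0)]/d$. For $k$ near $k_*$, the implicit function theorem gives $\Omega_\epsilon$ and $\ell_\epsilon$, within $O(\epsilon^2)$ of (4), such that
$$\nu=\epsilon^2\ell_\epsilon^2(k^2+e^{i\gamma}).$$
Put $b_\epsilon=\ell_\epsilon|d/g|^{1/2}$.

Let $w$ be the critical component of $\mathbf u_1$. On all noncritical components, $(\nabla^2+\mathbf T_j)^{-1}$ is convolution with an integrable, exponentially decaying Bessel kernel. The bounds are uniform in $j$, by scaling for large $|j|$. Contraction determines these components as analytic functions of a small bounded $(w,\bar w)$. These functions commute with Euclidean motions and phase shifts. They are also Lipschitz in norms with a slowly decaying exponential weight.

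The remaining equation has the form
$$\nabla^2w+\nu w=(g/d)|w|^2w+\mathcal R(w).\tag{18}$$
Suppose $w=O(\epsilon)$ has Lipschitz constant $O(\epsilon^2)$. Then $\mathbf u_0=\mathbf F_{11}|w|^2+O(\epsilon^3)$ and $\mathbf u_2=\mathbf F_{20}w^2+O(\epsilon^3)$, and the other noncritical components with $j\geq0$ are $O(\epsilon^3)$. By (3), every cubic term left in $\mathcal R$ contains either a coefficient $O(\epsilon^2)$ or an increment $w(\mathbf r')-w(\mathbf r)$, or its conjugate, integrated against a kernel. All other terms are at least quartic. Thus $\mathcal R=O(\epsilon^4)$.

For $w=\epsilon b_\epsilon A(\rho)e^{im\theta}$ with $\rho=\epsilon\ell_\epsilon r$, Eq. (18) is therefore Eq. (5) with a right side of size $O(\epsilon)$. By symmetry this right side depends on $\rho$ alone.

*A forced problem.* Fix a small $\rho_1$ and a large $\rho_2$, and choose the phase so that $a_*=A_*(\rho_1)>0$. For a small bounded continuous function $\psi$, consider (5) with right side
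$$\psi(\rho)\,A(\max(\rho,\rho_2))/A(\rho_2).\tag{19}$$
On the disc $\rho\le\rho_1$, the Dirichlet problem with $A(\rho_1)=a$ near $a_*$ is solved by contraction. Continue the solution to $\rho_2$. On $[\rho_2,\infty)$, the forcing adds $\psi/A(\rho_2)$ to the $Z$-equation in (6). By hyperbolicity there is a unique solution with the same $I(\rho_2)$ that stays near $(1,-ik)$.

Let $\mathcal M(k,a;\psi)$ be the jump of $Z$ at $\rho_2$. The construction is Lipschitz in $\psi$ in the supremum norm, with the outer part measured by $(I,Z)$. By uniqueness it is also continuous under locally uniform convergence of $\psi$. The function $Ae^{im\theta}$ is uniformly bounded and Lipschitz. By hypothesis, $\mathcal M(\cdot,\cdot\,;0)$ has an isolated zero of nonzero degree at $(k_*,a_*)$.

*The degree argument.* Evaluate the right side produced by $\mathcal R$ on this $A$, and write it in the form (19) with a new function $\hat\psi(k,a,\psi)$. Then $|\hat\psi|\le C\epsilon$. For fixed $\epsilon$ these functions are equicontinuous, because $w$ is Lipschitz and $\mathcal R$ commutes with translations.

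Give $\psi$ the norm $\sup e^{-\rho}|\psi|$, and truncate its modulus at a small constant before inserting it in (19). Then $\hat\psi$ is a continuous compact map. Consider the homotopy
$$(k,a,\psi)\mapsto\big(\mathcal M(k,a;\psi),\ \psi-\vartheta\hat\psi\big),\qquad0\le\vartheta\le1,$$
on the product of a small disc about $(k_*,a_*)$ with the unit ball. Every zero has $|\psi|\le C\epsilon$, so for small $\epsilon$ none lies on the boundary. At $\vartheta=0$ the Leray-Schauder degree is the index, up to sign. Hence there is a zero at $\vartheta=1$.

This zero solves (18). It gives a bounded solution of (1), which is smooth by parabolic regularity. As $\epsilon\to0$ we have $\psi\to0$ uniformly, and $(k,a)\to(k_*,a_*)$ because the unperturbed zero is isolated. This proves the stated convergence.

*The far field.* Along any sequence $r\to\infty$, translates of $w$ converge, after passing to a subsequence. Each limit solves (18), depends on one Cartesian coordinate, and has $(I,Z)$ near $(1,-ik)$ on the whole line.

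Let two such limits differ by $\Delta$ in the supremum norm of $(I,Z)$, and align their phases at an arbitrary point. At distance $x$ from that point the two functions $w$ differ by at most $C\epsilon\Delta(1+\epsilon x)$. Their gradients differ by at most $C\epsilon^2\Delta(1+\epsilon x)$. By the structure of $\mathcal R$ described above, the remainders differ at that point by $O(\epsilon^4\Delta)$.

The forcing terms in (6) thus differ by $O(\epsilon\Delta)$ everywhere. Hyperbolicity gives $\Delta\le C\epsilon\Delta$, so $\Delta=0$. The limit $(I,Z)$ is unique, hence invariant under translation, hence constant. By equivariance, the corresponding solution of (1) is a periodic wave train. ∎

The Corollary follows from the Proposition and the two theorems.

## 6. Discussion

Under (H), the single condition $\alpha\neq\beta$ guarantees that a chemical system has exact spiral waves near its Hopf bifurcation, and that the CGLE describes them for all times. Neither the size of the twist nor the sign of $1+\alpha\beta$ matters.

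Theorem 1 adds to the known picture at small twist as well. The uniqueness of the selected wavenumber, as stated for instance by Aguareles *et al.* [2023], must be understood within the family that continues the real Ginzburg-Landau vortex, whose amplitude increases with the radius. Our spirals lie outside that family, since near the origin their amplitude is almost proportional to $|J_m|$ and oscillates. Golubitsky, Knobloch & Stewart [2000] proposed that Bessel functions of complex argument describe spiral cores, and the present solutions have that structure.

The results have three limitations. First, plane waves with $Q$ near $1$ are Eckhaus unstable [Aranson & Kramer, 2002], so we do not expect these spirals to be attractors. Second, we have not proved that the small-core spiral of the simulations exists at large twist. Theorem 2 applies to it wherever it is isolated with nonzero index. Third, the admissible distance from the bifurcation depends on the spiral and has not been estimated.
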